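\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the Central Limit Theorem for the Block Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the central limit theorems of Jalowy,
L\"owe and Sambale for the magnetization in the mean-field Potts model with $s$
blocks and $q\ge2$ colors. The Gibbs measure has an explicit density with respect
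to independent spins, and an elementary entropy inequality shows that this density
is uniformly integrable. The result then follows from the classical central limit
theorem. The argument works up to the critical inverse temperature of the
Curie--Weiss--Potts model for arbitrary block proportions and any symmetric
interaction matrix, which enlarges the known range. It also yields the moderate
deviation principle.
\end{abstract}

\maketitle

\section{Introduction}
Block spin models are mean-field models in which the particles are divided into
groups, and the strength of the interaction between two particles depends only on
their groups. For spins with two values, the fluctuations of the group
magnetizations were determined in \cite{FC11,LS18,KLSS20}, among others. For
$q\ge3$ values, the model with one group is the Curie--Weiss--Potts model, whose
limit theorems are due to Ellis and Wang \cite{EW90}. Liu \cite{Liu} considered two
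groups. Kn\"opfel, L\"owe and Sambale \cite{KLS21} proved a large deviation
principle for any number of groups and located the phase transition when the
groups have equal size.

Jalowy, L\"owe and Sambale \cite{JLS} then established a Central Limit Theorem
(CLT) at high temperature. It reaches the critical temperature for asymptotically
equal blocks and holds in a smaller region for general blocks. Their proof applies
Laplace's method to a function of $sq$ variables. Most of the work goes into
finding the minimizer of this function, by convex duality, a classification of the
candidates, a fixed point argument and the results of \cite{KLS21}. The purpose of
this note is to show that this minimization can be avoided. One argument covers
both cases, and the interaction enters its estimates only through one eigenvalue.

Let us define the model. Fix $q\ge2$, $s\ge1$ and a real symmetric $s\times s$
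matrix $A$. Split $\{1,\dots,N\}$ into non-empty blocks $S_1,\dots,S_s$ with
$\abs{S_k}/N\to\gamma_k>0$. The Hamiltonian and the Gibbs measure on
$\{1,\dots,q\}^N$ are
\[
H_N(\omega)=-\frac1{2N}\sum_{k,l=1}^sA_{k,l}\sum_{i\in S_k}\sum_{j\in S_l}
\one_{\{\omega_i=\omega_j\}},\qquad
\mu_N(\omega)=\frac{e^{-H_N(\omega)}}{\sum_{\omega'}e^{-H_N(\omega')}}.
\]
The magnetization $m\in\R^s\otimes\R^q$ has entries
$m_{k,c}=\abs{S_k}^{-1}\sum_{i\in S_k}\one_{\{\omega_i=c\}}$. We write $\one_n$
for the vector of $n$ ones, $\norm\cdot$ for the Euclidean norm, and
$\Pi=I_q-\frac1q\one_q\one_q^T$ for the orthogonal projection onto
$\one_q^\perp$. Put $S=\diag(\abs{S_1},\dots,\abs{S_s})$,
$\mathcal S=S\otimes I_q$ and
\[
B_N=\tfrac1N\sqrt S A\sqrt S,\qquad
B=\lim_{N\to\infty}B_N=\diag(\gamma)^{1/2}A\diag(\gamma)^{1/2}.
\]
Let $\lambda$ be the largest eigenvalue of $B$. It will be compared with the
critical inverse temperature of the Curie--Weiss--Potts model,
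\[
\zeta_q=2\,\frac{q-1}{q-2}\log(q-1)\quad(q\ge3),\qquad\zeta_2=2.
\]
We have $4\frac{q-1}q\le\zeta_q\le q$, see \eqref{eq:zeta} below. In particular,
$qI_s-B$ is positive definite if $\lambda<\zeta_q$.

\begin{thm}\label{thm:CLT}
If $\lambda<\zeta_q$, then under $\mu_N$
\[
\sqrt{\mathcal S}\,\big(m-\tfrac1q\one_{sq}\big)\Rightarrow\mathcal N(0,\Sigma),
\qquad\Sigma=(qI_s-B)^{-1}\otimes\Pi .
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:CLT} contains Theorems 1 and 2 of \cite{JLS} (we use the
numbering of the arXiv version). The first assumes that $\gamma_k=1/s$, that $A$
has $\beta$ on the diagonal and $\alpha\in(0,\beta)$ elsewhere, and that the
spectral norm satisfies $\norm B_2<\zeta_q$. The second assumes that $A$ is
positive definite with positive entries and that $\norm B_2<4\frac{q-1}q$. Either
set of hypotheses implies $\lambda<\zeta_q$. The covariance is given there as
\[
(B\otimes I_q)^{-1}\Big(\big(I_{sq}-\tfrac1qB\otimes\Pi\big)^{-1}-I_{sq}\Big).
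\]
This matrix vanishes on $\R^s\otimes\one_q$. On $\R^s\otimes\one_q^\perp$ it acts
on the first factor by $B^{-1}((I_s-B/q)^{-1}-I_s)=(qI_s-B)^{-1}$. Hence it equals
$\Sigma$.

The constant $\zeta_q$ cannot be increased, since for equal blocks and
$\lambda>\zeta_q$ the model of \cite{KLS21} is in its ordered phase. We do not
claim that $\lambda=\zeta_q$ is the transition point for every $A$ and $\gamma$.
\end{rem}

The matrix $\Sigma$ is singular because the color frequencies in each block sum to
one. Following \cite{JLS}, we remove these $s$ directions. Let $R$ be any
$(q-1)\times q$ matrix whose rows form an orthonormal basis of $\one_q^\perp$, so
that
\begin{equation}\label{eq:R}
R\one_q=0,\qquad RR^T=I_{q-1},\qquad R^TR=\Pi.
\end{equation}
With $\mathcal R=I_s\otimes R$ and $d=s(q-1)$, the rotated magnetization is
$\hat m=\mathcal R\sqrt{\mathcal S}(m-\frac1q\one_{sq})\in\R^d$. The next two
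results, a non-degenerate CLT and a moderate deviation principle, extend
Theorems 5 and 6 of \cite{JLS} in the same way.

\begin{thm}\label{thm:rot}
If $\lambda<\zeta_q$, then
$\hat m\Rightarrow\mathcal N\big(0,(qI_s-B)^{-1}\otimes I_{q-1}\big)$ under $\mu_N$.
\end{thm}

\begin{thm}\label{thm:MDP}
If $\lambda<\zeta_q$ and $0<\theta<1/2$, then under $\mu_N$ the vectors
$\mathcal R\mathcal S^\theta(m-\frac1q\one_{sq})$ satisfy a large deviation
principle with speed $N^{1-2\theta}$ and good rate function
\[
\Lambda(x)=\tfrac12x^T\Big(\big(q\diag(\gamma)^{1-2\theta}
-\diag(\gamma)^{1-\theta}A\diag(\gamma)^{1-\theta}\big)\otimes I_{q-1}\Big)x .
\]
\end{thm}

For the proofs we compare $\mu_N$ with the uniform measure $\IP$ on
$\{1,\dots,q\}^N$, whose expectation is denoted by $\E$. Under $\IP$ the spins are
independent and $\hat m$ is asymptotically Gaussian. The density $d\mu_N/d\IP$ is
proportional to the exponential of a quadratic form in $\hat m$, and reweighting a
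Gaussian law by such a function gives another Gaussian law. The passage to the
limit is justified by the following bound, which involves neither $A$ nor the
block sizes.

\begin{lem}\label{lem:key}
For all $0\le b<\zeta_q$ and all $N$ we have
$\E\exp\big(\frac b2\norm{\hat m}^2\big)\le(1-b/\zeta_q)^{-d/2}$.
\end{lem}

The ingredients of this argument are known. Combining the multinomial CLT with
uniform integrability of an exponentiated quadratic form is standard in second
moment computations for stochastic block models \cite{MNS,BMNN}, and \cite{PWBM}
obtains the integrability from sub-Gaussian bounds. The Curie--Weiss model is
treated as a change of measure from independent spins in \cite{MN}. The entropy
inequality behind Lemma \ref{lem:key} says that the uniform distribution still
minimizes the Curie--Weiss--Potts free energy at $\zeta_q$, a fact contained in
\cite{EW90}; see \cite{AN05} for closely related inequalities. The work closest to
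ours is that of Dey and Kang \cite{DK26} on the Potts spin glass. They identify the
optimal sub-Gaussian constant in \eqref{eq:subg} below, and they combine exponential
moment bounds with the CLT to handle a Curie--Weiss--Potts weight on a single color
profile. What this note adds is the observation that the one-block estimate settles
the block model for all $A$ and $\gamma$ with $\lambda<\zeta_q$, together with a
brief derivation that uses none of these results.

Section \ref{sec:entropy} contains the entropy inequality. In Section
\ref{sec:density} we compute the density and prove Lemma \ref{lem:key}. The
theorems are deduced in Section \ref{sec:proofs}.

\section{An inequality for the relative entropy}\label{sec:entropy}
The constant $\zeta_q$ is conveniently expressed through
\[
L(z)=\frac1z\log\frac{1+z}{1-z}=2\sum_{n\ge0}\frac{z^{2n}}{2n+1},\qquad\abs z<1,
\]
where $L(0)=2$. The series shows that $L$ is even, that it increases on $[0,1)$,
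and that $2\le L(z)\le2/(1-z^2)$. Let $r=(q-2)/q$. Then $rL(r)=\log(q-1)$ and
$1-r^2=4(q-1)/q^2$, so for every $q\ge2$
\begin{equation}\label{eq:zeta}
\zeta_q=\frac{2(q-1)}q\,L(r)\qquad\text{and}\qquad4\,\frac{q-1}q\le\zeta_q\le q.
\end{equation}

\begin{lem}\label{lem:entropy}
Every probability vector $p\in\R^q$ satisfies, with $0\log0=0$,
\[
\sum_{c=1}^qp_c\log(qp_c)\ge\frac{\zeta_q}2\Big(\sum_{c=1}^qp_c^2-\frac1q\Big).
\]
\end{lem}

The proof uses a familiar smoothing argument to reduce to one variable. The
remaining inequality is the binary one going back to Hoeffding \cite{Ho63} and
Kearns and Saul \cite{KS98}.

\begin{proof}
Let $f(x)=x\log x-\frac{\zeta_q}2x^2$. The claim is that
$\sum_cf(p_c)\ge qf(1/q)$. By compactness we may assume that $p$ minimizes the
left-hand side, and we order it so that $p_1\ge\dots\ge p_q$.

Note that $f''(x)=1/x-\zeta_q$. If $p_2>1/\zeta_q$, then
$\varepsilon\mapsto f(p_1+\varepsilon)+f(p_2-\varepsilon)$ has a negative second
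derivative at $0$, which contradicts minimality. So $p_2,\dots,p_q$ lie in
$[0,1/\zeta_q]$, where $f$ is convex. Jensen's inequality gives
\[
\sum_{c=1}^qf(p_c)\ge G(p_1),\qquad\text{where}\quad
G(x)=f(x)+(q-1)f\Big(\frac{1-x}{q-1}\Big).
\]
Since $G(1/q)=qf(1/q)$, it remains to show that $1/q$ minimizes $G$ on $[0,1]$.
For $0<x<1$ put $z=2x-1$, so that $qx-1=\frac q2(z+r)$. By \eqref{eq:zeta},
\[
G'(x)=\log\frac{(q-1)x}{1-x}-\zeta_q\frac{qx-1}{q-1}
=rL(r)+zL(z)-(z+r)L(r)=z\big(L(z)-L(r)\big).
\]
The right-hand side is odd in $z$, non-positive for $0\le z\le r$ and non-negative
for $r\le z<1$. Thus $G$ is an even function of $z$ and is minimal at $z=\pm r$.
The point $z=-r$ is $x=1/q$.
\end{proof}

\section{Bounding the density of $\mu_N$}\label{sec:density}
Let $v_1,\dots,v_q\in\R^{q-1}$ be the columns of $R$. By \eqref{eq:R}, under $\IP$
the vectors $v_{\omega_i}$ are independent and identically distributed with mean
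$0$ and covariance $\frac1qI_{q-1}$. The $k$-th block of $\hat m$ is their
normalized sum
\begin{equation}\label{eq:sum}
\hat m_k=\abs{S_k}^{-1/2}\sum_{i\in S_k}v_{\omega_i}.
\end{equation}
Moreover, $R^TR=\Pi$ means that
$\one_{\{\omega_i=\omega_j\}}=v_{\omega_i}^Tv_{\omega_j}+\frac1q$. Inserting this
into $H_N$ and dropping a term that does not depend on $\omega$, we obtain
\begin{equation}\label{eq:density}
\frac{d\mu_N}{d\IP}=\frac{w_N}{\E w_N},\qquad
w_N=\exp\big(\tfrac12\hat m^T\hat B_N\hat m\big),
\end{equation}
where $\hat B_N=B_N\otimes I_{q-1}$ converges to $\hat B=B\otimes I_{q-1}$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $y\in\R^{q-1}$ let $\psi(y)=\log\big(\frac1q\sum_ce^{y^Tv_c}\big)$, and
consider the probability vector $p_c=\frac1qe^{y^Tv_c-\psi(y)}$. It satisfies
$\sum_cp_c\log(qp_c)=y^TRp-\psi(y)$ and $\sum_cp_c^2-\frac1q=\norm{Rp}^2$. Hence
Lemma \ref{lem:entropy} gives
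\begin{equation}\label{eq:subg}
\psi(y)\le y^TRp-\frac{\zeta_q}2\norm{Rp}^2\le\frac{\norm y^2}{2\zeta_q}.
\end{equation}
By \eqref{eq:sum} and independence, for $t=(t_1,\dots,t_s)\in(\R^{q-1})^s$,
\begin{equation}\label{eq:mgf}
\log\E e^{t^T\hat m}=\sum_{k=1}^s\abs{S_k}\,\psi\big(\abs{S_k}^{-1/2}t_k\big)
\le\frac{\norm t^2}{2\zeta_q}.
\end{equation}
We finish with the usual Gaussian linearization. Take $t=\sqrt b\,Z$, where $Z$ is
a standard Gaussian vector in $\R^d$ independent of $\omega$, and average over $Z$:
\[
\E e^{\frac b2\norm{\hat m}^2}=\E_Z\E e^{\sqrt b\,Z^T\hat m}
\le\E_Ze^{\frac b{2\zeta_q}\norm Z^2}=(1-b/\zeta_q)^{-d/2}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}
Throughout this section we fix $b>\max(\lambda,0)$ and $\rho>1$ with
$\rho b<\zeta_q$, which is possible because $\lambda<\zeta_q$.

\begin{proof}[Proof of Theorem \ref{thm:CLT} and Theorem \ref{thm:rot}]
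By \eqref{eq:sum} and the classical CLT in each of the independent blocks,
$\hat m\Rightarrow X\sim\mathcal N(0,\frac1qI_d)$ under $\IP$. Let
$h\colon\R^d\to\R$ be bounded and continuous. Since $\hat B_N\to\hat B$, the
continuous mapping theorem gives
$h(\hat m)w_N\Rightarrow h(X)\exp(\frac12X^T\hat BX)$ under $\IP$.

For large $N$ all eigenvalues of $\hat B_N$ are below $b$, so
$w_N^\rho\le\exp(\frac{\rho b}2\norm{\hat m}^2)$. By Lemma \ref{lem:key}, the
variables $h(\hat m)w_N$ are bounded in $L^\rho(\IP)$ and therefore uniformly
integrable. Their expectations converge, and \eqref{eq:density} yields
\[
\int h(\hat m)\,d\mu_N=\frac{\E[h(\hat m)w_N]}{\E w_N}\longrightarrow
\frac{\int_{\R^d}h(x)\,e^{-\frac12x^T(qI_d-\hat B)x}\,dx}
{\int_{\R^d}e^{-\frac12x^T(qI_d-\hat B)x}\,dx}.
\]
This proves Theorem \ref{thm:rot}. Each block of $m-\frac1q\one_{sq}$ is orthogonal
to $\one_q$, so $\sqrt{\mathcal S}(m-\frac1q\one_{sq})=\mathcal R^T\hat m$. Theorem
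\ref{thm:CLT} follows, with covariance
$\mathcal R^T(qI_d-\hat B)^{-1}\mathcal R=(qI_s-B)^{-1}\otimes\Pi$.
\end{proof}

For the moderate deviations we need two textbook facts about random vectors $Y_N$
in $\R^d$ and a speed $a_N\to\infty$.
\begin{itemize}
\item \emph{The G\"artner--Ellis theorem} \cite[Theorem 2.3.6]{DZ}. Let $M$ be
positive definite. If $a_N^{-1}\log\E e^{a_Nt^TY_N}\to\frac12t^TM^{-1}t$ for all
$t$, then $Y_N$ satisfies a large deviation principle with good rate function
$\frac12x^TMx$.
\item \emph{Varadhan's lemma} \cite[Theorem 4.3.1]{DZ}. Let $Y_N$ satisfy a large
deviation principle with good rate function $J$. If $g$ is continuous and
$\limsup_Na_N^{-1}\log\E e^{\rho a_Ng(Y_N)}<\infty$ for some $\rho>1$, then
$a_N^{-1}\log\E e^{a_Ng(Y_N)}\to\sup(g-J)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:MDP}]
Set $a_N=N^{1-2\theta}$ and $Y_N=\hat m/\sqrt{a_N}$. The vector in the theorem is
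$D_NY_N$, where
\[
D_N=(S/N)^{\theta-1/2}\otimes I_{q-1}\longrightarrow
D=\diag(\gamma)^{\theta-1/2}\otimes I_{q-1}.
\]
Since $\psi(y)=\norm y^2/(2q)+O(\norm y^3)$ as $y\to0$ and $a_N/\abs{S_k}\to0$, the
identity in \eqref{eq:mgf} gives $a_N^{-1}\log\E e^{a_Nt^TY_N}\to\norm t^2/(2q)$.
So under $\IP$ the sequence $Y_N$ satisfies a large deviation principle with rate
function $J(x)=\frac q2\norm x^2$.

Fix $t\in\R^d$ and $0<\varepsilon<b-\lambda$, and define
\[
g_N(x)=t^TD_Nx+\tfrac12x^T\hat B_Nx,\qquad
g_\pm(x)=t^TDx+\tfrac12x^T\hat Bx\pm\varepsilon\big(1+\tfrac12\norm x^2\big).
\]
For some constant $C$ and all large $N$ we have
$g_-\le g_N\le g_+\le C+\frac b2\norm\cdot^2$ on $\R^d$. By Lemma \ref{lem:key},
$\E e^{\rho a_Ng_\pm(Y_N)}=O(e^{\rho Ca_N})$. Varadhan's lemma therefore applies to
$g_\pm$, with limits
\[
\sup(g_\pm-J)=\pm\varepsilon
+\tfrac12t^TD\big((q\mp\varepsilon)I_d-\hat B\big)^{-1}Dt.
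\]
As $e^{a_Ng_N(Y_N)}=e^{a_Nt^TD_NY_N}w_N$, letting $\varepsilon\to0$ shows that
\[
\frac1{a_N}\log\E\big[e^{a_Nt^TD_NY_N}w_N\big]\longrightarrow
\tfrac12t^TD(qI_d-\hat B)^{-1}Dt .
\]
The case $t=0$ gives $a_N^{-1}\log\E w_N\to0$. By \eqref{eq:density},
$a_N^{-1}\log\int e^{a_Nt^TD_NY_N}d\mu_N$ thus converges to the same limit. The
G\"artner--Ellis theorem under $\mu_N$, with $M=D^{-1}(qI_d-\hat B)D^{-1}$,
completes the proof because $\frac12x^TMx=\Lambda(x)$.
\end{proof}

\end{document}
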